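\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\nab}{\overline{\nabla}}
\begin{document}
\title{Infinite generation of Griffiths groups in the higher Beauville components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
For every $s\geq1$, we exhibit abelian varieties of dimension $2s+1$ on which the $s$-th Beauville component of the group of $1$-cycles modulo algebraic equivalence is infinite dimensional. This extends to all $s$ the infinite generation found by Nori ($s=1$) and Fakhruddin ($s=2$). We also construct, in every sufficiently large dimension, Hodge generic abelian varieties whose Abel--Jacobi trivial cycles have infinite rank modulo algebraic equivalence.
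\end{abstract}

\section{Introduction}

We prove two results on the size of the Griffiths groups of complex abelian varieties. The first is that infinite generation occurs at every positive level of the Beauville decomposition. The second is that it occurs on simple abelian varieties of any large dimension.

All Chow groups have rational coefficients. For an abelian variety $A$ of dimension $g$, Beauville \cite{beauville} proved that
$$\CH^p(A)=\bigoplus_{s\leq p}\CH^p(A)_s,$$
where pull-back under multiplication by $m$ acts on $\CH^p(A)_s$ as $m^{2p-s}$. We write $\CH_1(A)_s$ for $\CH^{g-1}(A)_s$. The index $s$ is expected to be the level in the Bloch--Beilinson filtration. For $s\geq1$, the quotient $\CH^p(A)_s/alg$ by algebraic equivalence is a summand of the rational Griffiths group. For $s\geq2$ its elements are represented by cycles with torsion Abel--Jacobi invariant, so the method of Griffiths \cite{griffiths} does not detect them.

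The top piece $\CH^p(A)_p/alg$ vanishes for $p\geq 1$, since the Fourier transform takes $\CH^p(A)_p$ to $0$-cycles of degree $0$. Voisin \cite{voisinfil} conjectures the corresponding vanishing for all varieties, extending a conjecture of Nori \cite{nori} for $p=2$. One would like to know how large the pieces with $1\leq s\leq p-1$ can be.

Their nonvanishing has mostly been studied through the components of a curve in its Jacobian. Ceresa \cite{ceresa} treated $s=1$ and Fakhruddin \cite{fakhruddin} treated $s=2$. Voisin \cite{voisin} constructed infinitesimal invariants for cycles modulo algebraic equivalence, and showed that the $s$-th component of a very general plane curve of degree $s+3$ is nonzero. Ikeda \cite{ikeda} had proved this for a finer equivalence relation. These results give one class for each $s$.

Infinite generation was discovered by Clemens \cite{clemens} for quintic threefolds. Albano and Collino \cite{albano}, using \cite{nori}, found it on varieties whose corresponding intermediate Jacobian is zero. For generic abelian varieties the following is known.

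\begin{theo}[Nori \cite{nori3}, Fakhruddin \cite{fakhruddin}]\label{theoNF}
Let $s=1$ or $2$, and let $A$ be a very general principally polarized abelian variety of dimension $2s+1$. Then $\CH_1(A)_s/alg$ is infinite dimensional.
\end{theo}

The proofs use that $A$ is a Jacobian or a Prym variety, which is no longer true in large dimension. Our first result provides examples of the same dimension $2s+1$ for all $s$. Curves of genus $1$ are counted as hyperelliptic.

\begin{theo}\label{theoA}
Let $s\geq1$, let $E_1,\ldots,E_{s+1}$ be arbitrary complex elliptic curves, and let $C$ be a very general hyperelliptic curve of genus $s$. Then
$$\dim_{\mathbb{Q}}\,\CH_1(E_1\times\ldots\times E_{s+1}\times JC)_s/alg=\infty.$$
\end{theo}

It suffices that the $2s+2$ branch points of $C$ be algebraically independent over the field generated by the invariants $j(E_i)$.

\begin{coro}
Let $s\geq1$. There is an abelian variety $A$ with $\CH^p(A)_s/alg$ infinite dimensional if and only if $s\leq p-1$. One can take $A$ of any dimension $g\geq\max(2s+1,p+1)$.
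\end{coro}
{\bf Proof.} Necessity was explained above. Taking the product with any abelian variety in Theorem \ref{theoA}, we get $A$ of dimension $g$ with $\CH^{g-1}(A)_s/alg$ infinite dimensional. Let $\theta$ be a symmetric ample class. By K\"unnemann \cite{kunnemann1}, the map $\theta^{g-s-2}:\CH^{s+1}(A)_s\rightarrow\CH^{g-1}(A)_s$ is bijective. Hence $\CH^p(A)_s/alg$ surjects onto $\CH^{g-1}(A)_s/alg$ for $s<p<g$.
\cqfd

The cycles are in fact constructed on $E_1\times\ldots\times E_{s+1}\times C$. For $s=2$ this gives:

\begin{coro}\label{corofour}
On the product of any three elliptic curves and a very general curve of genus $2$, the Abel--Jacobi trivial $1$-cycles have infinite rank modulo algebraic equivalence.
\end{coro}

The examples of \cite{albano} and \cite{fakhruddin} have dimension at least $5$, and Nori's conjecture excludes dimension $3$.

The abelian varieties of Theorem \ref{theoA} have elliptic factors, and the proof uses their isogenies. Our second result shows that infinite generation requires neither small factors nor exceptional Hodge classes.

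\begin{theo}\label{theoB}
Let $s_0\geq4$. For every sufficiently large $g$, there is a complex abelian variety $P$ of dimension $g$, with Mumford--Tate group $\mathrm{GSp}_{2g}$, such that
$$\dim_{\mathbb{Q}}\,\CH^p(P)_s/alg=\infty\quad\text{for all }\,4\leq s\leq s_0,\ \ s<p<g.$$
One can take for $P$ the Prym variety of a ramified cover of a very general curve of genus $3$.
\end{theo}

In particular $P$ is simple and $\mathrm{End}\,P=\mathbb{Z}$. The statement is invariant under isogeny, so such abelian varieties are dense in $\mathcal{A}_g$ for the classical topology. We know of no earlier Hodge generic example of large dimension with a Griffiths group of infinite rank. We do not settle the case of the very general abelian variety or the very general Jacobian.

Both proofs use a version of Voisin's invariant, described in Section \ref{secinv}. For Theorem \ref{theoA} we construct explicit curves and show that their invariants have poles along infinitely many divisors. For Theorem \ref{theoB} the main step is Proposition \ref{protransfer}. It transports cycles from a product of curves to a product of ramified covers, raising their level and preserving their linear independence. We apply it to Nori's cycles.

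\section{An infinitesimal invariant for $1$-cycles on products of curves}\label{secinv}

\subsection{$1$-cycles on products of curves}

We work over algebraically closed fields of characteristic $0$. Groups of cycles modulo algebraic equivalence do not change under extensions of such fields. Curves are smooth, projective and connected unless otherwise stated.

Let $Y=C_1\times\ldots\times C_n$ be a product of $n\geq2$ curves. Call an irreducible subvariety of dimension $1$ of $Y$ {\it contracted} if one of the projections is constant on it. Let $G(Y)$ be the quotient of $\CH_1(Y)/alg$ by the span of the contracted curves. If finite morphisms $f_i:C_i\rightarrow D$ are given, let $G_D(Y)$ be the quotient of $G(Y)$ by the cycles which are pulled back, for some $i$, along $f_i$ in the $i$-th factor.

\begin{lemm}\label{leG}
(i) We have $G(Y)\cong\CH_1(h_1(C_1)\otimes\ldots\otimes h_1(C_n))/alg$. This is a direct summand of $\CH_1(JC_1\times\ldots\times JC_n)_{n-2}/alg$.

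(ii) Let $f:C\rightarrow D$ be finite and let $P=JC/f^*JD$. Then
$$\CH_1(P)_{n-2}/alg\cong G_D(C^n)^{\mathfrak{S}_n}.$$
\end{lemm}
{\bf Proof.} Choose base points and write $h(C_i)=h_0(C_i)\oplus h_1(C_i)\oplus h_2(C_i)$ for the homological Chow motives. Modulo algebraic equivalence, the contracted curves span the K\"unneth summands having a factor $h_0$. If one of the remaining summands has a factor $h_2$, its group $\CH_1$ is a group of $0$-cycles of degree $0$, which vanishes modulo algebraic equivalence. This gives the isomorphism in (i).

For an abelian variety $A$ we have $\CH_1(A)_{n-2}=\CH_1(h_n(A))$ and $h_n(A)=\mathrm{Sym}^nh_1(A)$, see \cite{kunnemann2}. The other assertions follow from this and from $h_1(JC)=h_1(C)=f^*h_1(D)\oplus h_1(P)$.
\cqfd

\subsection{Construction of the invariant}

Let $k\subset K$ be algebraically closed fields, with $K$ of finite transcendence degree over $k$. Put $\Omega_K=\Omega_{K/k}$ and $\Lambda=\bigwedge^*\Omega_K$. For $Y$ smooth and projective over $K$, let
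$$\HH^q(Y)=\bigoplus_pH^q(Y,\Omega^p_{Y/k}),\qquad\HH(Y)=\bigoplus_q\HH^q(Y).$$
We call $p$ the {\it form degree}. The $\Lambda$-algebra $\HH(Y)$ is the limit of the Hodge cohomologies of the total spaces of the families obtained by spreading out $Y$ over $k$. It therefore has cycle classes, pull-backs and Gysin maps with the usual compatibilities.

Let $\KK(Y)$ be the \v{C}ech complex of $\bigoplus_p\Omega^p_{Y/k}$ for a finite affine cover. For a curve we use two open sets, so that the complex is $\KK^0\rightarrow\KK^1$. The sequence
$$0\rightarrow\Omega_K\otimes\mathcal{O}_Y\rightarrow\Omega_{Y/k}\rightarrow\Omega_{Y/K}\rightarrow0$$
splits on affine open sets. Hence $\KK(Y)$ is a complex of free graded $\Lambda$-modules, whose reduction modulo $\Omega_K$ is the \v{C}ech complex of $\bigoplus_p\Omega^p_{Y/K}$. Moreover $\KK(Y)\otimes_\Lambda\KK(Y')$ computes $\HH(Y\times Y')$.

Let $X$ be a product of $t\geq0$ curves defined over $k$, and let $\omega\in H^0(X,\Omega^t_{X/k})$. If $\dim Y=r$, a cycle $z\in\CH_1(X_K\times Y)$ gives a class
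$$z^*\omega=pr_{Y*}([z]\cdot pr_X^*\omega)\in H^{r-1}(Y,\Omega_{Y/k}^{t+r-1}).$$
If $z$ is the image of a curve $T$ under $(e,f):T\rightarrow X_K\times Y$, then $z^*\omega=f_*e^*\omega$. The next statement is a variant of Voisin's theorem \cite[Section 1.2]{voisin}. We give a proof in our setting.

\begin{prop}\label{provoisin}
If $z$ is algebraically equivalent to $0$, then $z^*\omega\in\Omega_K\cdot\HH(Y)$.
\end{prop}
{\bf Proof.} We may assume that $z=\Gamma_x-\Gamma_y$, where $\Gamma$ is a family of cycles parameterized by a curve $T$ and $x,y\in T(K)$. Then $z^*\omega=(x^*-y^*)\Gamma^*\omega$. It thus suffices to show that $x^*-y^*$ sends $\HH(T\times Y)$ into $\Omega_K\cdot\HH(Y)$. Choose the cover of $T$ so that the first open set contains $x$ and $y$. Then $x^*-y^*$ is induced by a morphism of complexes $\ell:\KK(T)\rightarrow\Lambda$ which vanishes on $\KK^1$.

As $\Omega_K$ generates a nilpotent ideal, homogeneous elements of a free $\Lambda$-module form a basis as soon as they do so modulo $\Omega_K$. Take a homogeneous basis of $\KK^0$ consisting of $1$, of lifts $\xi_j$ of a basis of $H^0(T,\Omega_{T/K})$, and of further elements $\sigma_a$. The \v{C}ech differentials $d\sigma_a$ are part of a basis of $\KK^1$. Let $F$ be the span of the other members of that basis. After correcting $\xi_j$ by a combination of the $\sigma_a$, we have $d\xi_j\in F$. So $\KK(T)$ is the direct sum of a contractible complex and of
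$$\Lambda\cdot1\oplus\bigoplus_j\Lambda\xi_j\rightarrow F.$$
Any class in $\HH(T\times Y)$ is therefore represented by a cocycle
$$1\otimes u_0+\sum_j\xi_j\otimes u_j+u',\qquad u'\in F\otimes_\Lambda\KK(Y).$$
The coefficient of $\xi_j$ in the cocycle condition shows that $u_j$ is a cocycle of $\KK(Y)$. The image of the class is $\sum_j\ell(\xi_j)[u_j]$, and $\ell(\xi_j)\in\Omega_K$ since $\xi_j$ has form degree $1$.
\cqfd

Assume now that $Y=C_1\times\ldots\times C_r$, with $t+r\geq2$. Let $Y_i$ be the product of the factors other than $C_i$, and put
\begin{equation}\label{eqN}
N(Y)=\Omega_K\cdot\HH(Y)+\sum_i\HH^1(C_i)\boxtimes\HH(Y_i).
\end{equation}

\begin{coro}\label{coroinv}
The map $z\mapsto z^*\omega$ induces a map $G(X_K\times Y)\rightarrow\HH(Y)/N(Y)$.
\end{coro}
{\bf Proof.} By Proposition \ref{provoisin}, only the contracted curves remain to be considered. If the projection to a factor of $X_K$ is constant, we can move its value to a $k$-point by an algebraic equivalence, and then $e^*\omega=0$. If the projection to $C_i$ is constant with value $o$, then $f_*e^*\omega\in[o]\boxtimes\HH(Y_i)$.
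\cqfd

\section{$1$-cycles on products of elliptic and hyperelliptic curves}

Let $n=s+1$, and let $k\subset\mathbb{C}$ be the algebraic closure of $\mathbb{Q}(j(E_1),\ldots,j(E_n))$. Let $B\subset\mathbb{A}_k^{2n}$ be the open set where the coordinates $a_1,b_1,\ldots,a_n,b_n$ are pairwise distinct, and let $K$ be an algebraic closure of $k(B)$. We consider the curve of genus $s$ over $K$
$$C:\quad y^2=\prod_{i=1}^n(x-a_i)(x-b_i).$$
Put $X=E_1\times\ldots\times E_n$. We will show that $G(X_K\times C)$ is infinite dimensional. By Lemma \ref{leG}(i) this proves Theorem \ref{theoA}. It also proves Corollary \ref{corofour}, since a tensor product of four motives $h_1$ has no homology in degrees $2$ and $3$.

\subsection{The variation of Hodge structure of hyperelliptic curves}

Write $H^{1,0}=H^0(C,\Omega_{C/K})$ and $H^{0,1}=H^1(C,\mathcal{O}_C)$. The exact sequence
\begin{equation}\label{eqseq}
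0\rightarrow\Lambda^{j+1}\otimes\mathcal{O}_C\rightarrow\Omega^{j+1}_{C/k}\rightarrow\Lambda^j\otimes\Omega_{C/K}\rightarrow0
\end{equation}
has as connecting map the infinitesimal variation of Hodge structure
$$\nab:\Lambda^j\otimes H^{1,0}\rightarrow\Lambda^{j+1}\otimes H^{0,1}.$$

\begin{lemm}\label{leinj}
This map is injective when $j$ is smaller than the genus $s$ of $C$.
\end{lemm}
{\bf Proof.} Rename the branch points $p_1,\ldots,p_{2s+2}$. Identify $H^{1,0}$ with the polynomials of degree $<s$ by $Q\mapsto Q\,dx/y$, and $H^{0,1}$ with the dual space. Modulo holomorphic forms,
$$\frac{\partial}{\partial p_i}\Big(\frac{Q\,dx}{y}\Big)\equiv Q(p_i)\,\frac{dx}{2(x-p_i)y}.$$
The form $dx/((x-p_i)y)$ has a double pole at the Weierstrass point $p_i$ and no other pole. By the residue formula, its class is a nonzero multiple of the evaluation $ev_i$ at $p_i$. Hence $\nab Q=\sum_i\gamma_iQ(p_i)\,dp_i\otimes ev_i$, with all $\gamma_i\neq0$.

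Let $\sum_{|I|=j}dp_I\otimes Q_I$ be in the kernel. For any $J$ with $|J|=j+1$ we get
$$\sum_{i\in J}\pm\gamma_i\,Q_{J\setminus\{i\}}(p_i)\,ev_i=0.$$
As $j+1\leq s$, these evaluations are linearly independent. So $Q_I$ vanishes at the $2s+2-j\geq s$ points $p_i$, $i\notin I$, and $Q_I=0$.
\cqfd

Fix a nonzero $n$-form $\omega$ on $X$. For $z\in\CH_1(X_K\times C)$, let
$$\mu(z)\in\Lambda^s\otimes H^{1,0}$$
be the image of $z^*\omega\in H^0(C,\Omega^{s+1}_{C/k})$ under (\ref{eqseq}). Lemma \ref{leinj} for $j=s-1$ says that $H^0(C,\Omega^s_{C/k})=\Lambda^s$. Thus $N(C)\cap H^0(C,\Omega_{C/k}^{s+1})=\Lambda^{s+1}$, and Corollary \ref{coroinv} gives:

\begin{coro}\label{coromu}
The map $\mu$ factors through $G(X_K\times C)$.
\end{coro}

\subsection{Constructing the cycles}

Let $\lambda=(\lambda_1,\ldots,\lambda_n)\in(k\setminus\{0,1\})^n$. Let $X_\lambda$ be the product of the elliptic curves $v_i^2=u_i(u_i-1)(u_i-\lambda_i)$, equipped with the form $\bigwedge_idu_i/v_i$. We are going to present these elliptic curves as double covers of the $x$-line, the $i$-th one being branched at $a_i,b_i,c_{i-1},c_i$, where $c_0=c_n$. Each $c_i$ then occurs twice, so that their fibre product maps to $C$.

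Take coordinates $(c,\rho)=(c_1,\ldots,c_n,\rho_1,\ldots,\rho_n)$, and define $a_i,b_i$ by
\begin{equation}\label{eqab}
c_i-b_i=\rho_i(c_{i-1}-b_i),\qquad c_i-a_i=\lambda_i\rho_i(c_{i-1}-a_i).
\end{equation}
Let $B_\lambda\subset\mathbb{A}^{2n}_k$ be the dense open set where $a_i,b_i$ are defined and the $3n$ points $a_i,b_i,c_i$ are pairwise distinct. We get a morphism $\phi_\lambda:B_\lambda\rightarrow B$. Put
$$\tau_i(x)=\frac{x-a_i}{x-b_i},\qquad u_i=\frac{\tau_i(x)}{\tau_i(c_{i-1})}.$$
The homography $u_i$ sends $a_i,b_i,c_{i-1},c_i$ to $0,\infty,1,\lambda_i$. Comparing values at $c_{i-1},c_i,b_i$, we find
\begin{equation}\label{equ}
\frac{u_i-1}{u_i-\lambda_i}=\rho_i\,\frac{x-c_{i-1}}{x-c_i}.
\end{equation}

Let $M_i$ be the homography defined by $\tau_i\circ M_i=\lambda_i\tau_i$. It depends only on $a_i,b_i,\lambda_i$. It sends $c_{i-1}$ to $c_i$, and its derivative at $c_{i-1}$ is $\lambda_i\rho_i^2$. Hence $c_0$ is a fixed point of $M=M_n\circ\ldots\circ M_1$, with multiplier
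$$m=\prod_i\lambda_i\rho_i^2.$$
Where $m\neq1$, the homography $M$ is not the identity, so $(a,b)$ determines $(c,\rho)$ up to two choices. Thus $\phi_\lambda$ is generically finite and dominant. We choose a $k(B)$-embedding of $k(B_\lambda)$ into $K$.

Let $T_\lambda$ be the curve with function field $K(x,v_1,\ldots,v_n)$, where $v_i^2=u_i(u_i-1)(u_i-\lambda_i)$. It maps to $(X_\lambda)_K$. Up to a unit on $B_\lambda$, the function $v_i^2$ equals $(x-a_i)(x-c_{i-1})(x-c_i)/(x-b_i)^3$. So there is a unit $\varepsilon$ on $B_\lambda$ such that the formula
\begin{equation}\label{eqy}
v_1\cdots v_n=\sqrt{\varepsilon}\;y\,\prod_i\frac{x-c_i}{(x-b_i)^2}
\end{equation}
defines a morphism $T_\lambda\rightarrow C$. Let $z_\lambda\in\CH_1((X_\lambda)_K\times C)$ be the image of $T_\lambda$. For $s=1$, the curve $T_\lambda$ has genus $3$ and an action of $(\mathbb{Z}/2)^2$. Such curves are a classical source of cycles on products of three elliptic curves, see for example \cite{BST}.

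By (\ref{eqy}), the pull-back of $\bigwedge_idu_i/v_i$ to $T_\lambda$ descends to $C$. Hence $\mu(z_\lambda)$ is $\deg(T_\lambda/C)$ times the image in $\Lambda^s\otimes H^{1,0}$ of
\begin{equation}\label{eqform}
\frac{\prod_i(x-b_i)^2}{\sqrt{\varepsilon}\;y\,\prod_i(x-c_i)}\;du_1\wedge\ldots\wedge du_n,
\end{equation}
the differentials being taken with respect to $x$, $c$ and $\rho$.

The space $\Lambda^s\otimes H^{1,0}$ has the basis $dp_I\otimes x^jdx/y$. Given a nonempty affine open set $U\subset B$, we call an element {\it regular over $U$} if its coordinates in this basis are integral over $\mathcal{O}(U)$.

\begin{prop}\label{propole}
Fix $U$ and $\lambda_2,\ldots,\lambda_n$. For all but finitely many $\lambda_1$, the element $\mu(z_\lambda)$ is not regular over $U$.
\end{prop}

\subsection{End of the proof of Theorem \ref{theoA}}

Let us first deduce the theorem from Proposition \ref{propole}. For $i\geq2$, let $\lambda_i$ be a Legendre parameter of $E_i$. Let $\lambda_1$ run through the infinitely many Legendre parameters of curves isogenous to $E_1$, and choose isogenies $h_\lambda:X_\lambda\rightarrow X$ over $k$. Then $\mu(h_{\lambda*}z_\lambda)\in k^*\mu(z_\lambda)$.

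The elements of a finite dimensional $\mathbb{Q}$-subspace of $\Lambda^s\otimes H^{1,0}$ are all regular over a common open set $U$. By Proposition \ref{propole}, the $\mu(h_{\lambda*}z_\lambda)$ therefore span an infinite dimensional space. Corollary \ref{coromu} concludes the proof.
\cqfd

{\bf Proof of Proposition \ref{propole}.} We first show that, for all but finitely many $\lambda_1$, there is a point $\beta\in\phi_\lambda^{-1}(U)$ with $m(\beta)=1$. Use the equation $m=1$ to define $\lambda_1$ as a nonconstant function of $\rho$. Then (\ref{eqab}) defines a rational map $\psi:(c,\rho)\mapsto(a,b)$ between affine spaces of dimension $2n$. We claim that $\psi$ is generically finite.

At a general point, $M$ is not the identity. Otherwise $b_1$ would be one of the two fixed points of $M_1^{-1}=M_n\circ\ldots\circ M_2$. This composite does not depend on $\rho_1$, while $b_1$ does. Now fix $(a,b)$, and represent $M_i$ by the matrix acting on the homogenized linear forms $x-a_i$, $x-b_i$ with eigenvalues $\lambda_i$, $1$. The trace of $M$ is a polynomial in $\lambda_1$, and $m=1$ implies
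$$(\mathrm{tr}\,M)^2=4\lambda_1\cdots\lambda_n.$$
The right hand side is not the square of a polynomial in $\lambda_1$, so this equation has finitely many solutions. For each of them, $c_0$ is the unique fixed point of $M$, and it determines $(c,\rho)$. This proves the claim.

So $\psi$ is dominant. The conditions $(c,\rho)\in B_\lambda$ and $\psi(c,\rho)\in U$ then hold on a dense open set. On this set the function $\lambda_1$ takes all but finitely many values, which gives the points $\beta$.

Fix such a $\lambda$ and $\beta$. Move $c_0$ to first order, keeping $(a,b)$ fixed, and put $c_i=M_i(c_{i-1})$. Since $m(\beta)=1$, the condition $c_n=c_0$ is preserved. We obtain a tangent vector $\partial$ to $B_\lambda$ at $\beta$ such that
$$\phi_{\lambda*}\partial=0,\qquad\partial c_i\neq0\ \text{ for all }i.$$

Suppose that $\mu(z_\lambda)$ is regular over $U$. By (\ref{eqform}), the coordinates of $\sqrt{\varepsilon}\,\mu(z_\lambda)$ lie in $k(B_\lambda)$. By normality they are regular at $\beta$. As $\partial$ annihilates all the $dp_i$, we conclude that
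$$\iota_\partial\,\iota_{\partial/\partial x}(du_1\wedge\ldots\wedge du_n)=0\quad\text{at }(\beta,x),\ \text{for general }x.$$
Varying the $\rho_i$ in (\ref{equ}) shows that $u=(u_1,\ldots,u_n)$ is a submersion at $(\beta,x)$. Hence $u_*\partial$ and $u_*(\partial/\partial x)$ are linearly dependent. However,
$$\partial\log u_i=-\frac{\tau_i'(c_{i-1})}{\tau_i(c_{i-1})}\,\partial c_{i-1},\qquad
\frac{\partial\log u_i}{\partial x}=\frac1{x-a_i}-\frac1{x-b_i}.$$
The first expressions are nonzero and independent of $x$. The second ones have different poles for $i=1$ and $i=2$, so their ratio is not constant. This is a contradiction.
\cqfd

\section{$1$-cycles on Prym varieties}

In this section $k=\overline{\mathbb{Q}}$, and $D$ is the generic curve of genus $3$ over an algebraic closure $K_0$ of $k(\mathcal{M}_3)=k(\mathcal{A}_3)$.

\subsection{The triple product of a curve of genus $3$}

We need to know that Nori's cycles remain independent modulo the subspace (\ref{eqN}).

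\begin{prop}\label{probase}
The classes $[w]$ of the symmetric cycles $w\in\CH_1(D^3)^{\mathfrak{S}_3}$ span an infinite dimensional $\mathbb{Q}$-subspace of $\HH(D^3)/N(D^3)$.
\end{prop}
{\bf Proof.} Let $H=H^{1,0}(D)\oplus H^{0,1}(D)$, let $\theta\in\bigwedge^2H$ be the polarization, and put
$$\textstyle V_2=\bigwedge^2H/\langle\theta\rangle,\qquad V_3=\bigwedge^3H/(\theta\wedge H).$$
For $V=V_2$, $V_3$ or $H^{\otimes r}$, let $H^j(V)^{a,b}$ be the cohomology of $(\Lambda\otimes V,\nab)$ at $\Lambda^j\otimes V^{a,b}$. Since $\Omega_{K_0}=\mathrm{Sym}^2H^{1,0}$, this complex computes $H^*(\mathfrak{n},V)$, where $\mathfrak{n}$ is the nilradical of the Siegel parabolic subalgebra of $\mathfrak{sp}_6$. This parabolic is maximal, so Kostant's theorem \cite{kostant} says that $H^0(\mathfrak{n},V)$ and $H^1(\mathfrak{n},V)$ are irreducible $\mathrm{GL}_3$-modules when $V$ is irreducible. Each of them is then concentrated in a single Hodge type. Clearly $H^0(V_3)^{0,3}\neq0$. Also $H^1(V_2)^{0,2}\neq0$, being the cokernel of a map from a space of dimension $8$ to a space of dimension $18$. Therefore
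\begin{equation}\label{eqkostant}
H^0(V_3)^{1,2}=0,\qquad H^1(V_2)^{1,1}=0.
\end{equation}

Filter $\Omega^*_{D^r/k}$ by the powers of $\Omega_{K_0}$. The resulting spectral sequence has $d_1=\nab$, and it is compatible with products and correspondences (see \cite[Section 1.1]{voisin}). Let $\pi$ be the degree $1$ K\"unneth projector of $D$ attached to a base point. The image of $\pi^{\otimes r}$ on the first page is $\Lambda\otimes H^{\otimes r}$. The higher differentials vanish on this summand, because they change the cohomological degree along the fibre. Thus
$$\pi^{\otimes r}H^q(D^r,\Omega^p_{D^r/k})=H^{p+q-r}(H^{\otimes r})^{r-q,q}.$$
Composing $\pi^{\otimes3}$ with the projection $H^{\otimes3}\rightarrow V_3$, we get
$$\nu:H^2(D^3,\Omega^2_{D^3/k})\rightarrow H^1(V_3)^{1,2}.$$

The map $\nu$ kills the elements of $N(D^3)$. Indeed, the multiples of $\Omega_{K_0}$ are sent to $\Omega_{K_0}\cdot H^0(V_3)^{1,2}=0$. Since $\pi\HH^1(D)=\Lambda\cdot H^{0,1}$, it remains to consider $\eta\boxtimes u$, with $\eta\in H^{0,1}$ and $u\in H^1(D^2,\Omega^2_{D^2/k})$. This class is sent to $\eta\wedge H^1(V_2)^{1,1}$, which is $0$ by (\ref{eqkostant}).

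Let $A=JD$ and let $\sigma:D^3\rightarrow A$ be the sum map. For $Z\in\CH^2(A)_1$, the cycle $\sigma^*Z$ is symmetric. We have $\nu[\sigma^*Z]=6\,\delta(Z)$, where $\delta(Z)\in H^1(V_3)^{1,2}$ is the primitive part of the Griffiths infinitesimal invariant of $Z$ (see again \cite[Section 1.1]{voisin}). It remains to show that the $\delta(Z)$ span an infinite dimensional $\mathbb{Q}$-vector space. Collino and Pirola \cite{collinopirola} proved that the invariant $\delta$ of the Ceresa cycle of a generic curve of genus $3$ is nonzero; it even gives the equation of the canonical quartic. We combine this with Nori's ramification argument \cite{nori3}.

Let $F\subset K_0$ be the function field of the moduli space of principally polarized abelian threefolds with level $3$ structure. Then $A$ descends to $F$, and $\mathrm{Gal}(K_0/F)$ acts on $H^1(V_3)^{1,2}$. The $\mathrm{Sp}_6(\mathbb{Q})$-translates of the hyperelliptic locus are dense in the Siegel space. They therefore give infinitely many prime divisors $\Delta$ in this moduli space. Over the strict henselization at the generic point of such a $\Delta$, there is an isogeny $h:A'\rightarrow A$, compatible with the polarizations up to a multiple. Here $A'$ is principally polarized, its classifying map is formally \'etale, and its closed fibre is a generic hyperelliptic Jacobian.

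Over $K_0$ we have $A'\cong JD'$ for a generic curve $D'$. Let $Z'$ be its Ceresa cycle. Near a hyperelliptic curve, the morphism of stacks $\mathcal{M}_3\rightarrow\mathcal{A}_3$ is a double cover ramified along the hyperelliptic locus \cite{oort}, whose involution changes the sign of the isomorphism $A'\cong JD'$. So some element of the inertia group at $\Delta$ sends the nonzero element $\delta(h_*Z')$ to its opposite. If the $\delta(Z)$ spanned a finite dimensional $\mathbb{Q}$-vector space, they would all be defined over one finite Galois extension of $F$. This extension would be ramified along every $\Delta$, which is absurd.
\cqfd

\subsection{Passing to ramified covers}

Let $K\supset K_0$ be algebraically closed, of finite transcendence degree. Let $Y=D_1\times D_2\times D_3$, where the $D_i$ are curves over $K$ with finite morphisms to $D_K$. For $S\subset\{1,2,3\}$, put
$$N_S(Y)=N(Y)+\sum_{i\in S}\mathrm{Im}\,\big(\HH(D_K\times Y_i)\rightarrow\HH(Y)\big).$$
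Fix an elliptic curve $E$ over $k$, a nonzero $1$-form $\alpha$ on $E$, and an integer $p_0$. Let $\Sigma=D_1\times E_K$, and let $L$ be a power of an ample line bundle on $\Sigma$, sufficiently high in terms of $p_0$. Let $K'$ be an algebraic closure of the function field of the affine space $V=H^0(\Sigma,L)$. The generic section of $L$ defines a curve $C\subset\Sigma_{K'}$, with projections $f$ to $D_1$ and $e$ to $E$. Put $\widetilde{Y}=C\times D_2\times D_3$, a product of curves over $K'$.

\begin{prop}\label{protransfer}
In form degrees $<p_0$, the map $u\mapsto f^*u\wedge e^*\alpha$ has the following property: if $f^*u\wedge e^*\alpha\in N_{S\cup\{1\}}(\widetilde{Y})$, then $u\in N_S(Y)$.
\end{prop}

The proof uses a vanishing statement of the kind underlying Nori's connectivity theorem \cite{nori}, which we prove by Green's method \cite{green}. Notice that the differentials below are relative to $K$, not to $K'$.

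\begin{lemm}\label{lenori}
For $p\leq p_0$, the restriction map
$$H^q(\Sigma_{K'},\Omega^p_{\Sigma_{K'}/K})\rightarrow H^q(C,\Omega^p_{C/K})$$
is bijective for $q=0$ and injective for $q=1$.
\end{lemm}
{\bf Proof.} The kernel of the surjection of sheaves is $\bigwedge^p\mathcal{G}\otimes L^{-1}$, where $\mathcal{G}=\Omega_{\Sigma_{K'}/K}(\log C)$. We show that it has no $H^0$ and no $H^1$. Let $\mathcal{M}$ be the kernel of the evaluation map $V\otimes\mathcal{O}_\Sigma\rightarrow L$. Evaluation is also a smooth morphism from $\Sigma\times V$ to the total space of $L$. Its relative cotangent bundle is $\mathcal{M}^*$, and the universal curve is the inverse image of the zero section. So $\mathcal{G}$ has a filtration with graded pieces $\Omega_{\Sigma/K}$, $\mathcal{O}$ and $\mathcal{M}^*$. By Serre duality, it suffices to prove that
$$H^i(\Sigma,\Omega^a_{\Sigma/K}\otimes\mathcal{M}^{\otimes j}\otimes L)=0\quad\text{for }i>0,\ \ a\leq2,\ \ j\leq p_0.$$
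The ideal $\mathcal{I}$ of the diagonal of $\Sigma^2$ is flat over the first factor, and $Rpr_{0*}(\mathcal{I}\otimes pr_1^*L)=\mathcal{M}$. By the K\"unneth formula, the group above is
$$H^i\Big(\Sigma^{j+1},\ pr_0^*\Omega^a_{\Sigma/K}\otimes\bigotimes_{l=1}^jpr_{0l}^*\mathcal{I}\otimes L^{\boxtimes(j+1)}\Big).$$
It vanishes by Serre's theorem.
\cqfd

{\bf Proof of Proposition \ref{protransfer}.} Let $y_j$ be linear coordinates on $V$, and let $W$ be the exterior algebra over $K'$ on the $dy_j$. For any $Y'$ smooth and projective over $K$, we have $\HH(Y'_{K'})=\HH(Y')\otimes_KW$. Cover $C$ by the inverse images of the two affine open sets of $D_1$. The complex $\KK(C)$ is free over $\Lambda=\bigwedge^*\Omega_K$. Its reduction modulo $\Omega_K$ computes the groups $H^q(C,\Omega^p_{C/K})$.

Pull-back of forms gives a $\Lambda$-linear morphism of complexes
$$\KK(D_1)\otimes_K(W\oplus W\alpha)\rightarrow\KK(C).$$
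Modulo $\Omega_K$, the $q$-th cohomology of the source is a K\"unneth summand of $H^q(\Sigma_{K'},\Omega^*_{\Sigma_{K'}/K})$, and it is the whole group for $q=0$. By Lemma \ref{lenori}, the reduced morphism is thus bijective on $H^0$ and injective on $H^1$, in form degrees $\leq p_0$. Choose a graded $K'$-subspace $Q\subset\KK^1(C)$ mapping isomorphically onto the cokernel on $H^1$. Every element of $\KK^1(C)$ is a cocycle, so we obtain a morphism of complexes of free $\Lambda$-modules
$$\Phi:\ \KK(D_1)\otimes_K(W\oplus W\alpha)\ \oplus\ (\Lambda\otimes_KQ)[-1]\longrightarrow\KK(C).$$
Modulo $\Omega_K$, it is a quasi-isomorphism in form degrees $\leq p_0$.

The same is then true of $\Phi\otimes_\Lambda\KK(Y')$. Indeed, $\KK(Y')$ has a finite filtration by subcomplexes whose graded pieces are killed by $\Omega_K$, have zero differential, and lie in form degrees $\geq0$. In form degrees $\leq p_0$ we thus get a decomposition
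\begin{equation}\label{eqdec}
\HH(C\times Y')=\HH(D_1\times Y')\otimes_K(W\oplus W\alpha)\ \oplus\ Q\otimes_K\HH(Y').
\end{equation}
It is compatible with pull-backs in $Y'$, and with exterior products by classes defined over $K$. Let
$$R:\HH(C\times Y')\rightarrow\HH(D_1\times Y')\otimes_KK'$$
be the coefficient of $1\cdot\alpha$ in (\ref{eqdec}). Then $R(f^*u\wedge e^*\alpha)=u$, so it suffices to check that
$$R\big(N_{S\cup\{1\}}(\widetilde{Y})\big)\subset N_S(Y)\otimes_KK'.$$
We go through the generators, up to sign. In an exterior product, the $dy_j$ can always be moved into the factor containing $C$.

1) Let $h\in\HH^1(C)$ and $v\in\HH(D_2\times D_3)$. Then $R(h\boxtimes v)=R(h)\boxtimes v$, and $R(h)\in\HH^1(D_1)\otimes K'$.

2) Let $h\in\HH^1(D_3)$ and $v\in\HH(C\times D_2)$. Then $R(v\boxtimes h)=R(v)\boxtimes h$. The same holds with $D_2$ and $D_3$ exchanged.

3) The map $R$ commutes with multiplication by $\Omega_K$. Multiplication by $dy_j$ sends the first summand of (\ref{eqdec}) into the kernel of $R$. It sends the second summand into $\HH^1(C)\boxtimes\HH(D_2\times D_3)$, which was treated in 1).

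4) Classes pulled back from $D$ in the first factor lie in $\HH(Y)\otimes W$, so $R$ kills them. Classes pulled back from $D$ in another factor are sent to classes of the same kind, since (\ref{eqdec}) is compatible with pull-backs.
\cqfd

Now fix $s\geq4$ and put $n=s+2$. For a map $\kappa:\{1,\ldots,n\}\rightarrow\{1,2,3\}$, write
$$\Delta_\kappa(x_1,x_2,x_3)=(x_{\kappa(1)},\ldots,x_{\kappa(n)}).$$
Fix a map $\kappa_0$ whose three fibres have $s-2$, $2$ and $2$ elements.

\begin{coro}\label{corocovers}
Over some algebraically closed field of finite transcendence degree containing $K_0$, there are finite covers $f_j:C_j\rightarrow D$, $j=1,2,3$, such that the map
$$\Psi:\CH_1(D^3)^{\mathfrak{S}_3}\rightarrow G_D\Big(\prod_{i=1}^nC_{\kappa_0(i)}\Big),\qquad\Psi(w)=\Delta_{\kappa_0*}(f_1\times f_2\times f_3)^*w,$$
has infinite dimensional image.
\end{coro}
{\bf Proof.} Let $(t_1,t_2,t_3)=(s-3,1,1)$. Start from $D^3$ and $S=\emptyset$. Apply Proposition \ref{protransfer} successively $t_j$ times to the $j$-th factor, with $p_0=s+1$. We get $Y=C_1\times C_2\times C_3$, a morphism $f=\prod f_j:Y\rightarrow D^3$, and a morphism $e=\prod e_j:Y\rightarrow E^{s-1}$, where $e_j:C_j\rightarrow E^{t_j}$. Let $\omega=\alpha^{\boxtimes(s-1)}$. By Propositions \ref{probase} and \ref{protransfer}, the classes $f^*[w]\wedge e^*\omega$ span an infinite dimensional $\mathbb{Q}$-vector space modulo $N_{\{1,2,3\}}(Y)$.

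Put $z(w)=(e,\mathrm{id})_*f^*w\in\CH_1(E^{s-1}\times Y)$. By the projection formula, $z(w)^*\omega=f^*[w]\wedge e^*\omega$. If a cycle $z$ is pulled back along some $f_j$, so is $z^*\omega$. By Corollary \ref{coroinv}, the $z(w)$ thus span an infinite dimensional subspace of the quotient $\overline{G}$ of $G(E^{s-1}\times Y)$ by these pull-backs.

Finally, $z(w)$ is the image of $\Delta_{\kappa_0*}f^*w$ under the product morphism
$$\prod_jC_j^{t_j+1}\rightarrow\prod_j(E^{t_j}\times C_j)$$
given by the components of the $e_j$ and by the identities of the $C_j$. This morphism induces a map $G_D(\prod_jC_j^{t_j+1})\rightarrow\overline{G}$. Indeed, a cycle pulled back from $D$ in a factor which is mapped to $E$ goes to $0$, by Lemma \ref{leG}(i) and because $\mathrm{Hom}(JD,E)=0$.
\cqfd

\subsection{End of the proof of Theorem \ref{theoB}}

Embed the field of Corollary \ref{corocovers} into $\mathbb{C}$. We can arrange that $D$ becomes any given very general complex curve of genus $3$. We will realize the $C_j$ as components of a degenerate hyperplane section of a surface fibred in rational curves over $D$. We treat one value of $s$. To treat all $4\leq s\leq s_0$ at once, one includes the curves $C_j$ for all these values.

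Map the $C_j$ birationally, over $D$, onto distinct curves $\overline{C}_j\subset D\times\mathbb{P}^1$. Fix $d\geq3+\sum_j\deg f_j$ and $0\leq l\leq d-2$. Let $\Sigma'$ be the blow-up of $D\times\mathbb{P}^1$ at $l$ points, lying in distinct fibres over $D$ and outside the $\overline{C}_j$. Denote the exceptional curves by $F_i$, and put
$$L'=\big(\mathcal{O}_D(b\,o)\boxtimes\mathcal{O}_{\mathbb{P}^1}(d)\big)\big(-2\textstyle\sum_iF_i\big),\qquad o\in D.$$
The fibres of $\Sigma'\rightarrow D$ are smooth or nodal conics. Both $L'$ and $L'(-\sum_j\overline{C}_j)$ have positive degree on all their components. So these two line bundles are relatively very ample, and they are very ample for $b$ large. In particular $|L'|$ has a reduced member
$$C^0=\textstyle\sum_j\overline{C}_j+C'$$
which is finite over $D$.

Let $C\in|L'|$ be very general, let $f:C\rightarrow D$ be the projection, and let $P=JC/f^*JD$. The adjunction formula gives
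$$\dim P=(d-1)(b+2)-l.$$
As $b$ and $l$ vary, this takes all sufficiently large values. Since $H^1(\Sigma',\mathbb{Q})=H^1(D,\mathbb{Q})$, the space $H^1(P,\mathbb{Q})$ is the vanishing cohomology of the hyperplane section $C$. Its monodromy group is Zariski dense in the symplectic group \cite[4.4.1]{weil2}. The Mumford--Tate group at a very general point contains a subgroup of finite index of the monodromy group \cite[7.5]{k3}. It is therefore $\mathrm{GSp}_{2g}$, where $g=\dim P$.

For $w\in\CH_1(D^3)^{\mathfrak{S}_3}$, consider the symmetric cycle
$$\Xi(w)=\sum_\kappa\Delta_{\kappa*}(f\times f\times f)^*w\in\CH_1(C^n),$$
the sum being over all maps $\kappa:\{1,\ldots,n\}\rightarrow\{1,2,3\}$.

\begin{lemm}\label{lespec}
If $\Psi(w)\neq0$, then $\Xi(w)\neq0$ in $G_D(C^n)$ for very general $C\in|L'|$.
\end{lemm}
{\bf Proof.} The vanishing of $\Xi(w)$ in $G_D(C^n)$ means that its projection to $h_1(P)^{\otimes n}$ is algebraically trivial. This holds on a countable union of closed algebraic subsets of the space of smooth members. If the conclusion fails, it therefore holds for all smooth members. It then holds for the geometric generic member of a general pencil through $C^0$. On that member, $\Xi(w)$ is algebraically equivalent to a combination of contracted curves and of pull-backs from $D$ in one factor.

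The members of the pencil near $C^0$ are finite and flat over $D$. Specialization commutes with flat pull-back and proper push-forward \cite[20.3]{fulton}. It preserves algebraic equivalence, by properness of Chow varieties and Zariski's connectedness theorem. We thus get a relation of the same kind on $(C^0)^n$.

Let $U\subset D$ be a dense open set over which $C^0$ is \'etale, and let $C_{j,U}=f_j^{-1}(U)$. These are disjoint open subsets of $C^0$. Restrict cycles to the open set $\prod_iC_{\kappa_0(i),U}$ of $(C^0)^n$, and take their closures in $\prod_iC_{\kappa_0(i)}$. Every curve in the boundary is contracted, so this defines a map
$$\CH_1((C^0)^n)/alg\rightarrow G_D\Big(\prod_iC_{\kappa_0(i)}\Big).$$
It kills contracted curves and pull-backs, hence it kills $\Xi(w)$.

On the other hand, the image of $\Delta_\kappa$ meets our open set only if $\kappa(i)=\kappa(i')$ implies $\kappa_0(i)=\kappa_0(i')$. As $\kappa_0$ is surjective, this forces $\kappa$ to differ from $\kappa_0$ by a permutation of $\{1,2,3\}$. Since $w$ is symmetric, each of these six terms is sent to $\Psi(w)$. Thus $6\Psi(w)=0$.
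\cqfd

Apply Lemma \ref{lespec} to the nonzero elements of a countably infinite dimensional $\mathbb{Q}$-vector space on which $\Psi$ is injective. We find that $G_D(C^n)^{\mathfrak{S}_n}$ is infinite dimensional for very general $C$. By Lemma \ref{leG}(ii), this space is $\CH_1(P)_s/alg$. As we saw in the introduction, it is a quotient of $\CH^p(P)_s/alg$ for every $s<p<g$. Theorem \ref{theoB} is proved.
\cqfd

\section{Comparison with the examples of Nori and Fakhruddin}

In Theorem \ref{theoNF}, a single cycle exists on the generic abelian variety, and isogenies of the whole variety produce the others. Qui\~nones Estrella \cite{quinones} studies in a similar spirit the higher Griffiths groups of generic abelian fourfolds of type $(1,2,2,2)$, which are Prym varieties of double covers of curves of genus $3$. In Theorem \ref{theoA}, isogenies of one elliptic factor suffice, because $\phi_\lambda$ is dominant for every $\lambda$.

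The genus of $C$ in Theorem \ref{theoA} is dictated by Lemma \ref{leinj}. Replace $C$ by a very general hyperelliptic curve of genus $h$. We need $h\geq s$ to conclude from the lemma that $\mu$ is an invariant of algebraic equivalence. If $h>s$, the same lemma applied with $j=s$ shows that $\mu(z)=0$ for every cycle $z$.

In Theorem \ref{theoB}, no isogeny of $P$ is used. The cycles come from isogenies of $JD$, although $\mathrm{Hom}(JD,P)=0$. They start at level $1$, and each of the three factors of $D^3$ has to be replaced by a cover at least once. This is the origin of the condition $s\geq4$. We do not know whether $\CH_1(P)_s/alg$ can be infinite dimensional for $1\leq s\leq3$ when $P$ is Hodge generic of large dimension.

\end{document}
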